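\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\ba}{\mathbf a}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}

\begin{document}
\title{Spectral determinant on constant curvature triangle envelopes as a function of angles: convexity and absolute minima}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We minimize the determinant of the Friedrichs Laplacian over all triangle envelopes of given area and constant curvature. For curvature $-1$ and any area, and also for unit area and any nonpositive curvature, the logarithm of the determinant is strictly convex in the angles, and the equilateral envelope is the only minimizer. For arbitrary area and nonpositive curvature every local minimizer is isosceles. As the area grows with the angle sum fixed, the absolute minimizers pass through at most three regimes: equilateral, narrow isosceles, and wide isosceles. In positive curvature the infimum of the determinant is always zero.
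\end{abstract}

\section{Introduction}

Osgood, Phillips, and Sarnak~\cite{OPS} proved that on a closed surface the constant curvature metrics maximize the determinant of the Laplacian among smooth conformal metrics of the same area. Conical singularities bring in new variables, the cone angles. The simplest surfaces on which the angles can vary at fixed area and curvature are the triangle envelopes, obtained by gluing two copies of a geodesic triangle along their boundaries.

For flat envelopes a formula for the determinant was proposed by Aurell and Salomonson~\cite{AS} and proved by Kalvin~\cite{K2}. In~\cite{K1} Kalvin considered the one-parameter family of Euclidean isosceles envelopes of area $S$. He found the small-angle asymptotics, and showed that for $S\leq1$ the logarithm of the determinant is convex along this family, with its minimum at the equilateral envelope. He also observed that this critical point becomes a local maximum near $S=1.92$.

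Later he evaluated the determinant for all constant curvature envelopes with cone angles below $2\pi$~\cite{K3}, by relating it to the Liouville action of~\cite{ZZ}. He deduced that the equilateral envelope is always stationary, and that it is a local minimum when the area is small enough. Stationarity of the Platonic surfaces is shown in~\cite{K4}. The recent paper~\cite{K5} transfers the local results to the Dirichlet and Neumann Laplacians on triangles. It also shows that in the Euclidean and hyperbolic cases these determinants tend to infinity as an angle tends to zero, so that absolute minima exist.

Here we treat the global problem for envelopes of any shape, curvature, and area. We extend the convexity theorem of~\cite{K1} to all Euclidean and hyperbolic envelopes, under an area condition with an optimal constant. In curvature $-1$ the condition always holds, so \emph{among all hyperbolic triangle envelopes of a given area the equilateral one has the smallest determinant}. We then describe the minimizers for the remaining areas, and show that in positive curvature there are none. The formula of~\cite{K3} is our starting point. The main idea is to rewrite it in the elementary symmetric functions of the angles, where the required derivatives can be estimated by hand.

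Section~\ref{Results} states the results, and Section~\ref{Formula} brings the determinant into a convenient form. Degenerations are considered in Section~\ref{Degen}, convexity in Section~\ref{Convex}, and arbitrary areas in Section~\ref{Area}. Appendix~\ref{App} contains an elementary inequality needed in Section~\ref{Convex}.

\section{Statement of the problem and main results}\label{Results}

Let $\pi a_1,\pi a_2,\pi a_3\in(0,\pi)$ be the angles of a constant curvature geodesic triangle, and put
$$
\sigma=a_1+a_2+a_3\in(0,3),\qquad \delta=\frac{1-\sigma}2 .
$$
The admissible triples with a given sum form the open triangle
$$
\cT_\sigma=\{\ba=(a_1,a_2,a_3):\ a_1+a_2+a_3=\sigma,\ a_j>0,\ a_j+\delta>0\}.
$$
For each $\ba\in\cT_\sigma$ and $S>0$ there is exactly one envelope with cone angles $2\pi a_j$ and total area $S$, see~\cite{K3}. Its curvature is $K=2\pi(\sigma-1)/S$. Thus fixing $\sigma$ and $S$ amounts to fixing the curvature and the area.

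We write $\Delta^S_\ba$ for the Friedrichs Laplacian on this envelope. Its determinant is $\det\Delta^S_\ba=\exp(-\zeta'(0))$, where $\zeta$ is the zeta function of the nonzero eigenvalues. Let $\ba_*=(\sigma/3,\sigma/3,\sigma/3)$ be the equilateral point, and let
$$
q=\frac1{a_1}+\frac1{a_2}+\frac1{a_3}\geq\frac9\sigma,\qquad P=q-\sigma,\qquad
C_0=\frac{8\pi e^3}{A^{24}}=1.2892\dots,
$$
where $A$ is the Glaisher--Kinkelin constant.

\begin{theorem}[Degenerations, convexity, and absolute minimum]\label{T1}
The function $\cT_\sigma\ni\ba\mapsto\log\det\Delta^S_\ba$ is real analytic and has the following properties.
\begin{enumerate}
\item With remainders bounded on the whole of $\cT_\sigma$,
\begin{align}
\log\det\Delta^S_\ba&=\sum_j\left(\frac1{12a_j}\log\frac{|K|}{A^{24}a_j^2}-\frac12\log a_j\right)+O(1),&&\sigma<1,\label{AsH}\\
\log\det\Delta^S_\ba&=\frac P{12}\log\frac{4\pi P}{A^{24}S}-\frac12\sum_j\log a_j+O(1),&&\sigma=1.\label{AsE}
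\end{align}
\item If $\sigma>1$, then $\inf_{\cT_\sigma}\det\Delta^S_\ba=0$ for every $S$. Indeed, for $a_2=a_3$ and $\epsilon=a_1+\delta\to0^+$,
$$
\log\det\Delta^S_\ba=\frac{(3-\sigma)^2}{12(\sigma^2-1)}\log\epsilon+O(1).
$$
\item If $\sigma\leq1$ and $\sigma^2S\leq C_0$, then the function is strictly convex, $\ba_*$ is its only critical point, and
\begin{equation}\label{Stab}
\log\det\Delta^S_\ba\geq\log\det\Delta^S_{\ba_*}+\frac1{12}\left(q-\frac9\sigma\right)\log\frac{C_0}{\sigma^2S},
\end{equation}
with equality only for $\ba=\ba_*$. The convexity assertion becomes false if $C_0$ is replaced by any larger constant.
\end{enumerate}
\end{theorem}

The hypothesis of item 3 holds whenever $K\leq0$ and $S\leq1$. It also holds for every envelope of curvature $-1$, since then $\sigma^2S=2\pi\sigma^2(1-\sigma)\leq8\pi/27<1$. The setting of the main theorem of~\cite{K1} is $\sigma=S=1$, $a_1=a_3$.

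We call an isosceles triple $(t,t,\sigma-2t)$, and any permutation of it, \emph{narrow} if $t>\sigma/3$ and \emph{wide} if $t<\sigma/3$.

\begin{theorem}[Minimizers for arbitrary area]\label{T2}
Let $0<\sigma\leq1$.
\begin{enumerate}
\item For every $S>0$, each local minimizer of $\det\Delta^S_\ba$ on $\cT_\sigma$ has two equal angles.
\item There are thresholds $S_1=S_1(\sigma)<\infty$ and $S_2=S_2(\sigma)\leq\infty$, with $C_0/\sigma^2\leq S_1\leq S_2$, such that all absolute minimizers are
\begin{itemize}
\item equilateral for $S<S_1$,
\item narrow for $S_1<S<S_2$,
\item wide for $S>S_2$.
\end{itemize}
Outside an at most countable set of areas the minimizer is unique up to permutation. The first threshold is given by
\begin{equation}\label{S1}
\log S_1=12\inf_{\substack{0<t<\sigma/2\\ t\neq\sigma/3}}
\frac{\log\det\Delta^1_{(t,t,\sigma-2t)}-\log\det\Delta^1_{\ba_*}}{2/t+1/(\sigma-2t)-9/\sigma}.
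\end{equation}
\item $S_2=\infty$ if and only if $\sigma=1$. Moreover, $S_1<S_2$ for $\sigma$ close to $1$, and $S_1=S_2$ for $\sigma$ close to $0$.
\item In the Euclidean case $1.75<S_1(1)<1.78$.
\end{enumerate}
\end{theorem}

In particular, the flat equilateral envelope ceases to be the absolute minimizer before it ceases to be a local one. We do not have closed expressions for $S_1$ and $S_2$, and we have not proved that they are the only areas at which uniqueness can fail.

\section{Determinant as a function of angles}\label{Formula}

Let $\zeta_R$, $\zeta_H$, and $\zeta_B$ be the Riemann, Hurwitz, and Barnes double zeta functions, and let $\gamma$ be Euler's constant. Put $p(t)=1/t-t$, so that $P=\sum p(a_j)$, and
$$
g(x)=\log\frac{\Gamma(x)}{\Gamma(1-x)}=-\log x-U(x),\qquad U(x)=\log\frac{\Gamma(1-x)}{\Gamma(1+x)},
$$
$$
h(t)=g(t+\delta)-g(t),\qquad H(t)=\Theta(t+\delta)-\Theta(t)-2\delta t,
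$$
where $\Theta(x)=\zeta_H'(-1,x)+\zeta_H'(-1,1-x)$. Lerch's formula gives $\Theta'(x)=g(x)+2x-1$. Hence $H'=h$, and $H$ is bounded by an absolute constant. We also need the convex function
$$
R(t)=\int_0^\infty(ty-\arctan ty)\,d\nu(y),\quad t\geq0,\qquad d\nu(y)=48\sum_{n\geq1}\frac{n\,dy}{e^{2\pi ny}-1},
$$
and the moments $\int y^3d\nu=\zeta_R(3)/5$ and $\int y^7d\nu=\zeta_R(7)/10$.

\begin{proposition}[Kalvin's formula, rearranged]\label{P}
Up to a term depending only on $\sigma$ and $S$, the function $12\log\det\Delta^S_\ba$ equals
\begin{equation}\label{Phi}
\Phi(\ba)=P\,(G-\lambda)+\sum_jw(a_j),
\end{equation}
where
$$
G=\sum_jg(a_j+\delta),\qquad\lambda=\log\frac{A^{24}S}{4\pi}+U(\delta),
$$
$$
w(t)=-2p(t)h(t)-4H(t)-6\log t+R(t).
$$
\end{proposition}

\begin{proof}
Let $\equiv$ denote equality modulo functions of $\sigma$ and $S$. In our notation, \cite[Theorem 1.2, Corollary 1.3, Proposition A.2]{K3} state that
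$$
12\log\det\Delta^S_\ba\equiv-\frac{\mathcal S}\pi-2\sum_jp(a_j)\phi_j-12\sum_j\mathcal C_j-P\log S,
$$
where, with the vertices placed at $-1,0,1$,
\begin{align*}
\mathcal S/\pi&\equiv4\sum H(a_j)+2\log2\sum(-1)^j(a_j^2-1),\\
2\phi_j&=U(\delta)-\log\pi-G+2h(a_j)+2(-1)^ja_j\log2,\\
\sum\mathcal C_j&\equiv\sum\Bigl(2\zeta_B'(0;a_j,1,1)-\frac{\log2}{6a_j}+\frac12\log a_j\Bigr).
\end{align*}
The terms containing $(-1)^j$ cancel. By~\cite[Appendix A]{K1},
$$
\zeta_B'(0;t,1,1)=\frac{\log A}t-\frac{\log2\pi}4+\frac{\gamma t}{12}+\int_0^\infty\frac{F(ts)\,ds}{s(e^s-1)},
$$
where $F(x)=\frac1{e^x-1}-\frac1x+\frac12-\frac x{12}$. Expand $(e^s-1)^{-1}=\sum_{n\geq1} e^{-ns}$. Binet's two formulas for $\log\Gamma$~\cite[\S\S12.31--12.32]{WW} give
$$
\int_0^\infty F(ts)e^{-ns}\frac{ds}s=2\int_0^\infty\frac{\arctan(tu/n)-tu/n}{e^{2\pi u}-1}\,du,
$$
and the sum over $n$ is $-R(t)/24$. Substitution yields~\eqref{Phi}.
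\end{proof}

In particular, $\log\det\Delta_\ba^S$ is real analytic on $\cT_\sigma$. For later use we note that
\begin{equation}\label{w'}
w'(t)=2\,\frac{1-t^2}{t^2}\,(h-th')-\frac6t+R'(t).
\end{equation}

Now let $\sigma\leq1$, and introduce
$$
e_2=a_1a_2+a_1a_3+a_2a_3\leq\frac{\sigma^2}3,\qquad e_3=a_1a_2a_3,\qquad r=\frac{e_3}{e_2}=\frac1q\leq\frac\sigma9,
$$
$$
Q(c)=\prod_j(c+a_j)=c^2(c+\sigma)+ce_2+e_3 .
$$
For $n\geq0$ put
$$
c_n=n+\delta,\qquad d_n=n+1-\delta=c_n+\sigma,\qquad m_n=c_nd_n,\qquad\rho_n=\frac{e_3}{m_n+e_2}\leq r.
$$

\begin{lemma}\label{LG}
For $\sigma\leq1$ we have $G=-U(\delta)+\sum_{n\geq0}\chi_n(\rho_n)$, where
$$
\chi_0(\rho)=\log\frac{1-\rho/d_0}{\delta+\rho},\qquad\chi_n(\rho)=\log\frac{1-\rho/d_n}{1+\rho/c_n}\quad(n\geq1).
$$
The series may be differentiated termwise in $\ba$.
\end{lemma}

\begin{proof}
Euler's product gives $g(x)=\lim_{N\to\infty}\bigl((2x-1)\log N+\sum_{n=0}^N\log\frac{n+1-x}{n+x}\bigr)$. Sum this over $x=a_j+\delta$ and use
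\begin{equation}\label{Qn}
Q(c_n)=c_n(m_n+e_2)+e_3,\qquad-Q(-d_n)=d_n(m_n+e_2)-e_3 .
\end{equation}
Subtracting the same product at $x=\delta$ proves the formula for $\delta>0$. The case $\delta=0$ follows by continuity. The terms are $O(n^{-3})$ uniformly in a complex neighbourhood of each $\ba$, which justifies differentiation.
\end{proof}

For $\sigma=1$ we have $h=H=0$ and $\chi_0(\rho_0)=\log P$. With $\Pi=e_2-e_3=Pe_3$, formula~\eqref{Phi} becomes
\begin{equation}\label{Flat}
\begin{gathered}
\Phi=P(\log P-\lambda)-6\log e_3+\mathcal N,\\
\mathcal N=\sum_jR(a_j)-\sum_{n\geq1}\int_{-1/(n+1)}^{1/n}\frac{\Pi\,du}{n(n+1)+e_2+ue_3}.
\end{gathered}
\end{equation}

\section{Degenerating envelopes}\label{Degen}

\begin{proof}[Proof of Theorem~\ref{T1}, items 1 and 2]
1. Since $\mathcal N$ is bounded, \eqref{AsE} follows from~\eqref{Flat}. Let $\sigma<1$. Then $G$ is smooth on the closure of $\cT_\sigma$. On the boundary it equals $g(\delta)$, because $g(x)+g(1-x)=0$. Hence $G=g(\delta)+O(\min a_j)$. Also $h(t)=\log t+g(\delta)+O(t)$ on $(0,\sigma]$. Therefore
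$$
\Phi=-\sum_j\Bigl(\frac{2\log a_j+g(\delta)+\lambda}{a_j}+6\log a_j\Bigr)+O(1).
$$
As $|K|=4\pi\delta/S$, we have $g(\delta)+\lambda=\log(A^{24}/|K|)$, and~\eqref{AsH} follows.

2. As $\epsilon\to0^+$, we have $a_1\to(\sigma-1)/2$ and $a_2=a_3\to(\sigma+1)/4$. The only unbounded quantity in~\eqref{Phi} is $g(\epsilon)=-\log\epsilon+O(1)$. Its coefficient is
$$
P-2p(a_1)=2p(a_2)-p(a_1)=-\frac{(3-\sigma)^2}{\sigma^2-1}+O(\epsilon),
$$
which proves the assertion.
\end{proof}

\section{Convexity and absolute minimum}\label{Convex}

From now on $\sigma\leq1$. For $t>0$ put $\theta=\theta(t)=t/(t+\delta)$ and
$$
J=-2\log\theta+2(1-\theta)+1-\theta^2,\qquad k(t)=J+\Bigl(3-\frac\sigma2\Bigr)t.
$$
The function $k$ is convex, since $k'(t)=3-\sigma/2-2(1-\theta^3)/t$ is nondecreasing. The function $L(\rho)=-\log(\delta+\rho)+\rho/(\delta+\rho)$ is decreasing. Consequently,
$$
\ell(z)=L\Bigl(\frac{\sigma^2}z\Bigr)+\log\frac{\sigma^2}2-3=\log\frac z2-2-\log(1+\xi)-\frac\xi{1+\xi},\qquad\xi=\frac{\delta z}{\sigma^2},
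$$
is increasing in $z$. Finally, let $\mu=\log\bigl(C_0/(\sigma^2S)\bigr)$.

Fix $\mathbf v\neq0$ with $v_1+v_2+v_3=0$, and denote by dots the derivatives in the direction $\mathbf v$. We first bound the Hessian from below by an elementary diagonal form.

\begin{lemma}\label{LHess}
With $B(t)=\ell(\sigma q)+k(t)$, where $q$ is taken at the point $\ba$, we have
\begin{equation}\label{Hess}
\ddot\Phi-\mu\ddot q\geq\sum_j\left(\frac{2B(a_j)}{a_j^3}+\frac{(\sigma-2a_j)(1-\theta(a_j)^2)}{a_j^2}\right)v_j^2 .
\end{equation}
\end{lemma}

\begin{proof}
Up to a constant, $\Phi=qG-\lambda q+\sum f(a_j)$, where $f(t)=w(t)-\sigma g(t+\delta)$.

We begin with $qG$. Since $\ddot e_2=-|\mathbf v|^2$, the function $\omega_n=q\rho_n=e_2/(m_n+e_2)$ is concave. The second derivative of $q\chi_n(\rho_n)$ is
$$
(\chi_n-\rho_n\chi_n')\,\ddot q+\chi_n'\,\ddot\omega_n+q\chi_n''\,\dot\rho_n^2 .
$$
The last two terms are nonnegative. Indeed, $\chi_n'<0$, and $\chi_n''=(c_n+\rho)^{-2}-(d_n-\rho)^{-2}>0$ for $\rho<\sigma/2$. Next, for $n\geq1$,
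$$
\chi_n-\rho_n\chi_n'=\int_0^{\rho_n}\frac{s\,ds}{(d_n-s)^2}-\int_0^{\rho_n}\frac{s\,ds}{(c_n+s)^2},
$$
while for $n=0$ the left hand side equals the first integral plus $L(\rho_0)$. Because $\rho_n\geq\rho_{n+1}$ and $d_n\leq c_{n+1}$, the first integral with index $n$ dominates the second one with index $n+1$. By Lemma~\ref{LG}, the second derivative of $qG$ is therefore at least
\begin{equation}\label{qG}
\bigl(L(\rho_0)-U(\delta)\bigr)\ddot q,\qquad\text{where}\quad \ddot q=\sum_j2v_j^2/a_j^3 .
\end{equation}
Here $L(\rho_0)\geq L(\sigma/q)$, since $m_0=(1-\sigma^2)/4$ and
$$
\frac1{\rho_0}=q\Bigl(1+\frac{m_0}{e_2}\Bigr)\geq q\,\frac{3+\sigma^2}{4\sigma^2}\geq\frac q\sigma .
$$

We turn to $f$. By~\eqref{w'}, together with $R''\geq0$ and $g''(x)\leq x^{-2}$,
$$
\tfrac12t^3f''(t)\geq\Omega[h]+3t-\tfrac\sigma2t\theta^2,\qquad\Omega[h]=-2h+2th'-t^2(1-t^2)h''.
$$
Write $h=\log\theta+h_1$ with $h_1(t)=U(t)-U(t+\delta)$. Then $\Omega[\log\theta]=J-t^2(1-\theta^2)$. The function $\Omega[h_1]$ equals $2U(\delta)$ at $t=0$, and its derivative is
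$$
t^2\int_t^{t+\delta}\bigl((1-t^2)U^{(4)}(x)-4tU'''(x)\bigr)dx .
$$
The series $U(x)=2\gamma x+2\sum_{n\geq3,\ n\text{ odd}}\zeta_R(n)x^n/n$ has positive coefficients. Hence the integrand is at least $(1-x^2)U^{(4)}(x)-4xU'''(x)$, which equals
$$
\sum_{n\geq0,\ n\text{ even}}2(n+2)(n+4)\bigl((n+3)\zeta_R(n+5)-(n+1)\zeta_R(n+3)\bigr)x^{n+1}.
$$
This is nonnegative, as $\zeta_R(n+3)<1+1/(n+2)$. Thus $\Omega[h_1]\geq2U(\delta)$, and
\begin{equation}\label{f''}
\tfrac12t^3f''(t)\geq2U(\delta)+k(t)+\tfrac12t(\sigma-2t)(1-\theta^2).
\end{equation}
It remains to combine~\eqref{qG} and~\eqref{f''} with $U(\delta)-\lambda=\mu+\log(\sigma^2/2)-3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}, item 3]
We show that the right hand side of~\eqref{Hess} is positive. Let $a_1\leq a_2\leq a_3$. For each $j$ we have $\sigma q\geq\max\{9,4+\sigma/a_j\}$. Since $\ell$ is increasing, Lemma~\ref{LA} in the Appendix shows that $B(\sigma/2)>0$, and that $B(a_j)>0$ whenever $a_j\leq\sigma/2$. This settles the case $a_3\leq\sigma/2$.

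Let $a_3>\sigma/2$, and put $\alpha=\max\{0,B(a_3)/(\sigma-2a_3)\}$. Then
$$
B(a_j)\geq\alpha(\sigma-2a_j),\quad\text{with strict inequality for }j=1,2.
$$
This is clear if $\alpha=0$. If $\alpha>0$, the convex function $B(t)-\alpha(\sigma-2t)$ vanishes at $a_3$ and is positive at $\sigma/2$, so it is positive for $t<\sigma/2$.

The function $\varphi(t)=2\alpha/t^2+(1-\theta^2)/t$ is nonnegative and nonincreasing. Also $\sigma-2a_j\geq2a_3-\sigma$ for $j=1,2$, and $(v_1,v_2)\neq0$. So the right hand side of~\eqref{Hess} is strictly greater than
$$
\sum_j(\sigma-2a_j)\varphi(a_j)\frac{v_j^2}{a_j}\geq(2a_3-\sigma)\varphi(a_3)\Bigl(\frac{v_1^2}{a_1}+\frac{v_2^2}{a_2}-\frac{(v_1+v_2)^2}{a_3}\Bigr)\geq0.
$$
The last step uses the Cauchy--Schwarz inequality and $a_3>a_1+a_2$.

Thus $\Phi-\mu q$ is strictly convex. It is also symmetric, so its unique minimum is at $\ba_*$, which is~\eqref{Stab}. For $\mu\geq0$ the function $\Phi$ is strictly convex as well.

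To see that $C_0$ is optimal, take $C>C_0$, $S=C/\sigma^2$, and $\ba=\sigma\mathbf y$ with $\mathbf y\in\cT_1$. As $\sigma\to0$, we have $G\to0$, $U(\delta)\to\log2$, and $h(a_j)=\log a_j+o(1)$. Hence
$$
\sigma\Phi(\sigma\mathbf y)\to\sum_jf_0(y_j),\qquad f_0(y)=-\frac1y\log\frac{4e^3Cy^2}{C_0}.
$$
The derivative $f_0''(y)=-2y^{-3}\log(4Cy^2/C_0)$ is negative for some $y<1/2$. The limit is then not convex at $(1-2y,y,y)$ in the direction $(0,1,-1)$. Pointwise limits preserve convexity, so $\Phi$ is not convex for small $\sigma$.
\end{proof}

\section{Determinant on envelopes of arbitrary area}\label{Area}

Up to a constant, the area enters~\eqref{Phi} only through the term $-q\log S$. We therefore minimize first on the level sets of $q$. Moving the variables with two symmetric functions fixed is a familiar device in the theory of inequalities, cf.~\cite{C}. The work lies in Lemma~\ref{LD} below.

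The pair $(e_2,e_3)$ determines $\ba\in\cT_\sigma$ up to permutation, and gives local coordinates near each scalene point. Fix $q>9/\sigma$. The corresponding level set is a closed convex curve. Up to permutation it contains exactly two isosceles points $(t_\pm,t_\pm,\sigma-2t_\pm)$, and
$$
r<t_-<\sigma/3<t_+<\sigma/2 .
$$
Its image is therefore a segment of the ray $e_3=re_2$, and these two points give the endpoints.

The wide point has the smaller value of $e_2$. Indeed, changing $e_2$ by a small $\epsilon$ along the ray adds $\epsilon(c+r)$ to $Q(c)=(c+t)^2(c+\sigma-2t)$. The double root splits into real roots exactly when $\epsilon(\sigma-3t)>0$. We write the segment as $e_2^-(q)\leq e_2\leq e_2^+(q)$. Direct differentiation also shows that
\begin{equation}\label{slope}
de_3/de_2=t\quad\text{along the family }(t,t,\sigma-2t).
\end{equation}

The derivative with respect to $\log e_2$ along a segment is $\cE=e_2\partial_{e_2}+e_3\partial_{e_3}$. Put
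$$
E(c)=\frac{Q(c)}{c+\sigma}=c^2+e_2\frac{c+r}{c+\sigma},\qquad Z(c)=\cE\log|Q(c)|=1-\frac{c^2}{E(c)},
$$
$$
D_n^+=m_n+e_2+\frac{e_3}{c_n},\qquad D_n^-=m_n+e_2-\frac{e_3}{d_n},
$$
$$
V(y)=\prod_j(1+a_j^2y^2)=(1-e_2y^2)^2+(\sigma y-e_3y^3)^2 .
$$

\begin{lemma}\label{LX}
At scalene points, $X:=\cE\Phi=-6+X_1+\dots+X_5$, where
\begin{align*}
X_1&=\frac{m_0}{D_0^+D_0^-}+\frac{(1-\delta)^2}{D_0^+}+\frac{\delta^2}{D_0^-},\\
X_2&=2\int_0^\delta\Bigl(\frac{1-s^2}{E(s)}-\frac{s(2-s)}{E(s-1)}\Bigr)ds,\\
X_3&=\sum_{n\in\mathbb Z\setminus\{0,-1\}}I_n,\qquad I_n=\int_n^{n+\delta}\frac2{|c|}\,\partial_c\bigl((c^2-1)Z(c)\bigr)\,dc,\\
X_4&=-(e_2-\sigma e_3)\sum_{n\geq1}\frac{2n+1}{D_n^+D_n^-},\\
X_5&=-(\sigma e_2-e_3)\int_0^\infty\frac{y^3\,d\nu(y)}{V(y)} .
\end{align*}
For $\delta=0$ the terms $X_1,X_2,X_3$ are zero. The formula extends $X$ continuously to $\cT_\sigma$.
\end{lemma}

\begin{proof}
The term $-6\log e_3$ of $\Phi$ contributes $-6$. The term $\sum R(a_j)$ contributes $X_5$, because $\sum\arctan a_jy=\arg\bigl(1-e_2y^2+i(\sigma y-e_3y^3)\bigr)$. Since $\cE P=0$ and $\cE D_n^\pm=D_n^\pm-m_n$, Lemma~\ref{LG} gives
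\begin{equation}\label{EG}
\cE\bigl(P(G-\lambda)\bigr)=X_4-\frac{e_2-\sigma e_3}{D_0^+D_0^-}.
\end{equation}
If $\delta=0$, the last term is absent and $h=0$, so the proof is complete.

Let $\delta>0$. By~\eqref{w'}, it remains to evaluate the linear functional
$$
h\mapsto\sum_j2(a_j^{-2}-1)\bigl(h(a_j)-a_jh'(a_j)\bigr)\,\cE a_j .
$$
We have $\sum\cE a_j=\sum a_j^{-2}\cE a_j=0$ and $\sum(c+a_j)^{-1}\cE a_j=Z(c)$. In particular, the functional vanishes on constants. For $\psi(t)=-1/(c+t)$,
$$
2(t^{-2}-1)(\psi-t\psi')=-\frac2c\,\partial_c\Bigl(\frac c{t^2}+\frac{1-c^2}{c+t}\Bigr),
$$
so its value on $\psi$ is $\frac2c\partial_c((c^2-1)Z)$. Now $h(t)=\int_0^\delta g'(t+s)\,ds$, and
$$
g'(x)=-2\gamma+\sum_{n\geq0}\Bigl(\frac2{n+1}-\frac1{x+n}+\frac1{x-n-1}\Bigr).
$$
Hence its value on $h$ is $\sum_{n\in\mathbb Z}I_n$. The integrands are regular at $c=0$, and in $X_3$ they are $O(|c|^{-3})$ uniformly in $\ba$ and $\sigma$.

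Integration by parts, with~\eqref{Qn} for the boundary terms, gives
$$
I_0+I_{-1}=X_2+\frac{2(1-\delta^2)(1-\delta)}{D_0^+}+\frac{2\delta^2(2-\delta)}{D_0^-}.
$$
In the last term of~\eqref{EG} substitute $e_2=\delta D_0^++(1-\delta)D_0^--m_0$ and $e_3=m_0(D_0^+-D_0^-)$. That term and the two fractions above then add up to $X_1$.
\end{proof}

\begin{lemma}\label{LD}
Let $\cD=\partial_{e_2}+\tau\partial_{e_3}$. Then $\cD X<0$ at every scalene point at which $r\leq\tau\leq\sigma/2$.
\end{lemma}

\begin{proof}
We estimate the five terms in turn, using $m_0+e_2\leq1/3$ and $\delta+r\leq1/2$. In the first three we may assume $\delta>0$.

1. We have $\cD D_0^->0$ and $0<D_0^-\leq1/3$. Also
$$
D_0^+\leq\frac{\delta+r}\delta(m_0+e_2)\leq\frac1{6\delta},\qquad\cD D_0^+=\frac{\delta+\tau}\delta\geq3D_0^+ .
$$
Since $3m_0+(1-\delta)^2=1+\delta\sigma\geq1$, it follows that $\cD X_1\leq-18\delta$.

2. For $0<s<\delta$ put $\kappa=\frac{s+r}{s+\sigma}<1$ and $\tilde\kappa=\frac{1-s-r}{1-s-\sigma}>1$. As $\cD E(c)=(c+\tau)/(c+\sigma)$, we have $\cD E(s)\geq\kappa$ and $\cD E(s-1)\leq\tilde\kappa$. Moreover,
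$$
s^2/\kappa\leq s(s+\sigma)\leq(1-s)(1-s-\sigma)\leq(1-s)^2/\tilde\kappa .
$$
Comparing term by term, we get
$$
\frac{E(s)^2}\kappa=\frac{s^4}\kappa+2s^2e_2+e_2^2\kappa\leq\frac{(1-s)^4}{\tilde\kappa}+2(1-s)^2e_2+e_2^2\tilde\kappa=\frac{E(s-1)^2}{\tilde\kappa}.
$$
Together with $s(2-s)\leq1-s^2$ this gives $\cD X_2\leq0$.

3. We have $\cD\bigl((c^2-1)Z\bigr)=(1-c^{-2})M$, where
$$
M=\frac{(1+\sigma/c)(1+\tau/c)}{\prod(1+a_j/c)^2}>0,\qquad
\frac{M'}M=\sum_j\frac{2a_j}{c(c+a_j)}-\frac\sigma{c(c+\sigma)}-\frac\tau{c(c+\tau)} .
$$
For $c\geq1$ we have $M\leq1$ and $M'\leq2/c^2$, so $c^{-1}\partial_c((1-c^{-2})M)\leq4/c^3$. For $c=-d\leq\delta-2$ we have $M\leq d/(d-\sigma)$ and $M'/M\leq\sigma/(d(d-\sigma))$, so $d^{-1}\partial_c((1-c^{-2})M)\leq(d-\sigma)^{-3}$. On the interval with index $n\leq-2$ we have $d-\sigma\geq|n|-1$. Therefore $\cD X_3\leq10\zeta_R(3)\delta\leq13\delta$.

4. We have $0<e_2-\sigma e_3\leq1/3$ and $\cD(e_2-\sigma e_3)\geq1/2$. For $n\geq1$ we have $D_n^\pm\geq m_n\geq2$, and the positive numbers $\cD D_n^\pm$ have sum $2+\tau\sigma/m_n\leq9/4$. Thus $\cD\log(D_n^+D_n^-)\leq9/8$, and every term of $\cD X_4$ is negative. Keeping the first one and using $D_1^\pm\leq64/27$, we find
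$$
\cD X_4\leq-\Bigl(\frac12-\frac38\Bigr)\frac3{D_1^+D_1^-}<-\frac1{16}.
$$

5. We have $0<\sigma e_2-e_3\leq e_2$ and $\cD(\sigma e_2-e_3)>0$. Also $\cD V\leq2e_2y^4(1+\tau ry^2)\leq2e_2y^4V$, because $\tau r\leq\sum a_j^2$. Hence
$$
\cD X_5\leq2e_2^2\int y^7d\nu\leq\frac{\zeta_R(7)}{45}<\frac1{40}.
$$

In total, $\cD X<-5\delta-\frac1{16}+\frac1{40}<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
1. For $\tau=r$ we have $\cE=e_2\cD$. By Lemma~\ref{LD}, $\Phi$ is a strictly concave function of $\log e_2$ on each segment. So no scalene point is a local minimum.

2. Let $\Phi_+(q)$ and $\Phi_-(q)$ be the values of $\Phi$, for $S=1$, at the narrow and the wide endpoint. For $0<u<1$ let $\ba_u(q)$ be the point of the segment with $e_2=(e_2^-)^{1-u}(e_2^+)^u$. Then
\begin{equation}\label{Diff}
\Phi_+(q)-\Phi_-(q)=\log\frac{e_2^+}{e_2^-}\ \int_0^1X(\ba_u(q))\,du .
\end{equation}
Parametrize the curve $\ba_u$ by $r=1/q$. From $e_3=re_2$ and~\eqref{slope},
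$$
\frac{d\log e_2}{dr}=\frac{1-u}{t_--r}+\frac u{t_+-r}=\frac1{\tau-r}\quad\text{for some }\tau\in(t_-,t_+).
$$
The velocity of the curve in the $(e_2,e_3)$-plane is thus a positive multiple of $(1,\tau)$. By Lemma~\ref{LD}, the integral in~\eqref{Diff} is strictly increasing in $q$. Hence, with $q_0=9/\sigma$, there is $q_*\in[q_0,\infty]$ such that
$$
\Phi_+<\Phi_-\quad\text{for }q_0<q<q_*,\qquad\Phi_+>\Phi_-\quad\text{for }q>q_* .
$$

The function $\Psi=\min\{\Phi_+,\Phi_-\}$ is continuous on $[q_0,\infty)$, and $\Psi(q)/q\to\infty$ by~\eqref{AsH} and~\eqref{AsE}. The values of $q$ at the absolute minimizers for area $S$ form the nonempty compact set $\mathcal M(S)$ of minimum points of $\Psi(q)-q\log S$. Clearly $\min\mathcal M(S)\to\infty$ as $S\to\infty$.

Let $S<S'$, $q\in\mathcal M(S)$, and $q'\in\mathcal M(S')$. Adding the two minimality inequalities gives $q\leq q'$. If $q=q'$, the same triple is critical for both areas. It is then a critical point of the function $q$, so $q=q'=q_0$.

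Define
$$
\log S_1=\inf_{q>q_0}\frac{\Psi(q)-\Psi(q_0)}{q-q_0},\qquad S_2=\sup\{S:\min\mathcal M(S)\leq q_*\}.
$$
The first formula is~\eqref{S1}, and $S_1\geq C_0/\sigma^2$ by Theorem~\ref{T1}. We have $\mathcal M(S)=\{q_0\}$ for $S<S_1$, so $S_2\geq S_1$. For $S>S_1$ we have $q_0\notin\mathcal M(S)$. The monotonicity just proved now gives $\mathcal M(S)\subset(q_0,q_*)$ for $S_1<S<S_2$, while $\mathcal M(S)\subset(q_*,\infty)$ for $S>S_2$. This yields the three regimes.

The open intervals $(\min\mathcal M(S),\max\mathcal M(S))$ are pairwise disjoint, so at most countably many are nonempty. For all other $S\neq S_1,S_2$ the minimizer is unique up to permutation.

3. For $\sigma=1$, Lemma~\ref{LX} gives $X<0$, so $q_*=S_2=\infty$. For $\sigma<1$, formula~\eqref{AsH} gives $\Phi_+-\Phi_-=q\log4+O(\log q)$ as $q\to\infty$. Thus $q_*$ and $S_2$ are finite.

Let $\sigma\to0$. Since $E(s)\leq s^2+\sigma^2/3$ and $E(s-1)\geq1/4$, we have $X_2\to+\infty$ uniformly on $\cT_\sigma$. The term $X_1$ is positive, and $X_3,X_4,X_5$ stay bounded. So for small $\sigma$ we have $X>0$, $q_*=q_0$, and $S_2=S_1$.

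Let $\sigma\to1^-$ with $S$ fixed, and let $a_1=\min a_j$. Lemma~\ref{LG} gives $G\geq-\log(\delta+a_1)-O(1)$, and $h\leq\log\theta\leq0$. Hence
$$
\Phi\geq p(a_1)\log(1/a_1)-O(1/a_1)
$$
uniformly in $\sigma$. The minimizers therefore do not degenerate, and they accumulate only at Euclidean minimizers. For $S>S_1(1)$ the latter are narrow. By item 1, so are the minimizers for $\sigma$ close to $1$. Applying this to two different areas, we get $S_1(\sigma)<S_2(\sigma)$.

4. Let $\sigma=1$. It suffices to consider~\eqref{Flat} on the narrow family $(t,t,b)$, $b=1-2t$. By~\eqref{slope}, its tangent is $\cD$ with $\tau=t$, and $\cD\Pi=1-t=t+b\geq1/2$. Each denominator $D=n(n+1)+e_2+ue_3$ in~\eqref{Flat} satisfies $0\leq\Pi\,\cD D/D\leq1/4$. Hence $0\leq\cD(\Pi/D)\leq\cD\Pi/(n(n+1))$. Also
$$
-\cD\sum_jR(a_j)=\int_0^\infty\frac{(t+b)y^3\,d\nu}{(1+t^2y^2)(1+b^2y^2)}\in\bigl[0,\tfrac14\cD\Pi\bigr].
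$$
Since $\sum_{n\geq1}\frac{2n+1}{n^2(n+1)^2}=1$, integration up to the equilateral point gives
\begin{equation}\label{N}
0\leq\mathcal N-\mathcal N(\ba_*)\leq\tfrac54\bigl(\tfrac8{27}-\Pi\bigr).
\end{equation}

Write $\Phi-\Phi(\ba_*)=T(P)+\mathcal N-\mathcal N(\ba_*)+(4-\lambda)(P-8)$, where
$$
T(P)=P\log P-8\log8-4(P-8)-6\log(27e_3).
$$
In terms of $x=b/t\in(0,1]$,
$$
P=\frac{2(1+x)^2}x,\qquad T'(P)=\log P-3+\frac{6x}{(1+x)(2+x)} .
$$
The $x$-derivative of the last expression has the sign of $x^4-2x^3+3x^2+8x-4$. This polynomial increases on $[0,1]$ and is negative at $x=2/5$. So $T'(P)$ first decreases and then increases in $P$, and it increases for $P\geq49/5$. At $x=2/5$ and $x=1/3$ we find
$$
T'(\tfrac{49}5)=\log\tfrac{49}5-\tfrac{16}7<0,\qquad T'(\tfrac{32}3)=\log\tfrac{32}3-\tfrac{33}{14}\in(0,0.011),
$$
$$
T(\tfrac{32}3)=\tfrac{32}3\bigl(\log\tfrac{32}3-1\bigr)-8\log8+6\log\tfrac{343}{243}\in(0.015,0.0153).
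$$
It follows that $T>0$ for $P\geq49/5$. On $[8,49/5]$ the derivative $T'$ can change sign only from plus to minus, and $T(8)=0$. Hence $T\geq0$ everywhere, and by~\eqref{N} the point $\ba_*$ is a minimizer for $\lambda=4$.

On the other hand, at $x=1/3$ we have $\Pi=96/343$, and~\eqref{N} gives
$$
\Phi-\Phi(\ba_*)<0.036+\tfrac83(4-\lambda).
$$
So $\ba_*$ is not a minimizer for $\lambda=4.0135$. Since $S=\frac12C_0e^{\lambda-3}$,
$$
1.75<\tfrac12C_0e\leq S_1(1)\leq\tfrac12C_0e^{1.0135}<1.78 .
$$
This proves Theorem~\ref{T2}.
\end{proof}

\begin{remark}
By~\cite[Theorem 1.1]{K5}, the determinant of the Neumann Laplacian on the triangle itself is $(\det\Delta^S_\ba)^{1/2}(a_1a_2a_3)^{-1/4}$ times a function of the area. Its logarithm is thus also strictly convex for $\sigma\leq1$ and $\sigma^2S\leq C_0$. In particular, among triangles of a given area in the plane of curvature $-1$, only the equilateral one minimizes the Neumann determinant.
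\end{remark}

\appendix
\section{An elementary inequality}\label{App}

The functions $J$, $k$, $\ell$, and the quantity $\xi$ are those of Section~\ref{Convex}.

\begin{lemma}\label{LA}
Let $0<\sigma\leq1$, $0<t\leq\sigma/2$, and $z=\max\{9,4+\sigma/t\}$. Then $\ell(z)+k(t)>0$.
\end{lemma}

\begin{proof}
\emph{Case 1: $\sigma\leq7/9$.} At $t=\sigma/2$ we have $\theta=\sigma$ and
$$
\sigma k'(\sigma/2)=3\sigma-\sigma^2/2+4\sigma^3-4<0 .
$$
As $k$ is convex, $\ell(z)+k(t)\geq\ell(9)+k(\sigma/2)$. With $W=(1-\sigma/3)(1-2\sigma/3)$ the last sum equals
$$
-\log W+\frac{2\sigma^2}{9W}-\frac\sigma2-\frac{5\sigma^2}4\geq\sigma\Bigl(\frac12-\frac{3\sigma}4+\frac{\sigma^2}3\Bigr)>0 .
$$
Here we used $-\log W\geq\sigma+\frac5{18}\sigma^2+\frac19\sigma^3$ and $1/W\geq1+\sigma$.

In the remaining cases $\delta\leq1/9$. Put $x=t+\delta\leq1/2$ and $\eta=1-\theta=\delta/x$, so that $J=-2\log(1-\eta)+4\eta-\eta^2$. We shall use $-\log(1-\eta)\geq\eta+\eta^2/2$ and $\log(9/2)>3/2$.

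\emph{Case 2: $\sigma\geq7/9$ and $y=t/\sigma\leq1/5$.} Then $z=4+1/y\leq9/(5y)$. With $s=\delta/t=\eta/(1-\eta)$ this gives $\xi\leq\frac{12}5s$, and so
$$
\log(1+\xi)\leq-\log(1-\eta)+\tfrac75\eta,\qquad\frac\xi{1+\xi}\leq\tfrac{12}5\eta .
$$
Consequently,
$$
J-\log(1+\xi)-\frac\xi{1+\xi}\geq\tfrac65\eta-\tfrac12\eta^2\geq\tfrac12\eta\geq\delta .
$$
Also $(3-\sigma/2)t=\frac52y-\delta(5-\sigma)y\geq\frac52y-\delta$. Thus
$$
\ell(z)+k(t)\geq\log\Bigl(2+\frac1{2y}\Bigr)-2+\frac52y .
$$
The right hand side decreases on $(0,1/5]$ to the value $\log(9/2)-3/2>0$.

\emph{Case 3: $\sigma\geq7/9$ and $t\geq\sigma/5$.} Then $z=9$, $\xi=9\delta/(1-2\delta)^2$, and $u=x-1/5\in[0,3/10]$. For $\delta\leq1/9$,
$$
(1-2\delta)^2\bigl(1+\tfrac92\delta+\tfrac{27}2\delta^2\bigr)=1+\tfrac\delta2(1-\delta-72\delta^2)+54\delta^4\geq1,
$$
whence $1+\xi\leq e^{9\delta}$. Moreover, $\xi/(1+\xi)\leq9\delta/(1+5\delta)\leq9\delta-27\delta^2$. It follows that $\ell(9)>-\frac12-18\delta+27\delta^2$.

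Next, $J\geq6\eta$ gives $k(t)\geq6\delta/x+\frac52(x-\delta)$. Since $6/x+30x\geq12\sqrt5>53/2$, we obtain
$$
\ell(9)+k(t)>\tfrac52u+\Bigl(\frac6x-\frac{41}2\Bigr)\delta+27\delta^2\geq\tfrac52u-30u\delta+27\delta^2\geq\tfrac52u-\tfrac{25}3u^2\geq0 .
$$
This proves the lemma.
\end{proof}

\end{document}
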